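\documentclass[12pt]{iopart}
\usepackage{amssymb,bm,iopams}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Bipartite entanglement of two-component Bose-Einstein condensates
beyond the Gaussian approximation: analytical results for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the entropy of entanglement $E$ of $N$ Josephson-coupled atoms
with errors controlled at all times. For a stable initial state, the
Gaussian relation between $E$ and the number squeezing holds for times
$o(N)$ and fails at times of order $N$. For an unstable one, we obtain $E$
with vanishing error when cat states appear, and prove that it later
relaxes to $\frac34\ln N$ at leading order, whereas the Gaussian relation
gives $\ln N$. No function of the squeezing and the visibility can then
reproduce $E$, but a logarithmic moment of the atom-number difference does.
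\end{abstract}

\maketitle

Two coupled condensates are a standard source of squeezed and non-Gaussian
states for atom interferometry \cite{Kitagawa,Esteve,Strobel,Pezze}. Their
mode entanglement equals the Shannon entropy of the atom-number
distribution \cite{Hines}. Jin et al.\ \cite{Jin} expressed it through the
number squeezing, and hence through the fringe visibility, by assuming that
this distribution is Gaussian. They found good numerical agreement for
repulsive interactions, and a breakdown for attractive ones as a cat state
\cite{Micheli} forms.

Later, Lovas et al.\ \cite{Lovas} treated general coherent states with a
Gaussian ansatz at short times and a microcanonical ensemble at long times.
Away from the fixed points, they found numerically that the entropy
saturates at order $\ln N$. Linear entropy growth is known for unstable
quadratic Hamiltonians \cite{Hackl}. For a saddle point of a nonlinear
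system, earlier work gives the quantization rule
\cite{CdV,Ribeiro,Nissen,LeFloch}, the spreading and revivals of wave
packets \cite{DeBievre,Paul,Lablee,Hummel}, and the semiclassical
relaxation of smooth observables \cite{Chuchem,Mathew}. These results do
not determine the mode entanglement, which depends on the distribution at
all scales down to single atoms. In this letter, we calculate it without
an ansatz. We obtain the correction to the Gaussian relation in the stable
case [Eq.~(\ref{stable})], a replacement valid at every time
[Eq.~(\ref{main})], the entropy of the cat states [Eq.~(\ref{cat})], and
the relaxation to $\frac34\ln N$ [Eqs.~(\ref{mean}), (\ref{series}) and
(\ref{triangle})].

We consider the symmetric two-mode model \cite{Milburn} ($\hbar=1$),
\begin{equation}
H=-\Omega J_x+\chi J_z^2, \label{H}
\end{equation}
with $\Omega>0$, spin $j=N/2$ and initial state $|j,j\rangle_x$. The
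amplitudes of $|\Psi(t)\rangle=\sum_m c_m|j,m\rangle$ are even in $m$. The
entropy of entanglement, the squeezing parameter and the visibility are
$E=-\sum_m|c_m|^2\ln|c_m|^2$, $\xi^2=2\langle J_z^2\rangle/j$ and
$g^{(1)}=|\langle J_x\rangle|/j$. We write
\[
J=j+\frac12,\qquad u=-\frac{2J\chi}{\Omega},\qquad L=\ln N,\qquad
\cH=\frac{H}{\Omega}+J,
\]
and let $N\to\infty$ with $u$ tending to a finite limit other than $1$.
Positive constants $c$, $C$ may change from line to line, but never depend
on $N$ or $t$. In this notation, the two relations of Ref.~\cite{Jin} read
\begin{eqnarray}
j-\langle J_x\rangle=\frac{u}{2J}\left(\langle J_z^2\rangle-\frac j2\right),
\label{exact}\\
E\simeq E_{\rm G}\equiv\frac12\ln(e\pi j\xi^2). \label{Gauss}
\end{eqnarray}
The first is energy conservation and is exact. In the basis $|n\rangle$
with $J_x=j-n$, the operator $\cH$ is a band matrix with entries $O(1+n)$,
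and the initial state is $|0\rangle$. Therefore
\begin{equation}
\|\cH^p\Psi(t)\|\le C_p,\qquad p=1,2,\ldots \label{moments}
\end{equation}

Firstly, let us treat the stable case $u<1$, which includes repulsive
interactions. Put $A(m)=(J^2-m^2)^{1/2}$, so that
$\langle j,m+1|J_+|j,m\rangle=A(m+\frac12)$. Since $A(m)\le J-m^2/2J$,
every vector satisfies
\begin{equation}
\langle\cH\rangle\ge\frac12\sum_mA(m+1/2)|c_{m+1}-c_m|^2
+\frac{1-u}{2J}\langle J_z^2\rangle. \label{form}
\end{equation}
By Eq.~(\ref{moments}), both terms on the right are bounded in
$\Psi(t)$. The second gives $\langle J_z^2\rangle\le CN$, hence
$E\le L/2+C$, and also $|c_m|^2\le C/N$ for $|m|>J/2$. The first and the
Schwarz inequality bound the total variation of $|c_m|^2$ on $|m|\le J/2$
by $CN^{-1/2}$. Thus $\max_m|c_m|^2\le CN^{-1/2}$, and $E(t)=L/2+O(1)$ at
all times.

To find the $O(1)$ term, regard $|n\rangle$ as the Fock states of a mode
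$b=(Q+iP)/\sqrt2$, with $2J_z=b^\dag(N-b^\dag b)^{1/2}+{\rm h.c.}$ On
vectors that decay rapidly in $n$, truncation at $n=N$ is immaterial, and
Taylor expansion gives
\[
\cH=\frac12(P^2+\omega^2Q^2)+\frac{\cH_1}{N}+O(N^{-2}),\qquad\omega^2=1-u.
\]
Here $\cH_1$ is a polynomial with leading part $\frac u4Q^2(Q^2+P^2)$. Its
mean in the $n$th eigenfunction $\varphi_n(Q)$ of the oscillator is a
quadratic in $n$ with leading coefficient $u(3+\omega^2)/8\omega^2$. The
first-order energies for $n=2k$ are therefore
${\rm const}+\nu k+\kappa k^2/N$, where $\nu=2\omega+O(1/N)$ and
$\kappa=u(4-u)/[2(1-u)]$. Define
\begin{equation}
\psi_t(Q)=\sum_{k\ge0}\langle\varphi_{2k}|0\rangle\,
e^{-i\Omega t(\nu k+\kappa k^2/N)}\varphi_{2k}(Q). \label{Kerr}
\end{equation}
The coefficients decay exponentially. After each $\varphi_{2k}$ is given
its first-order correction, $\psi_t$ thus solves the Schr\"odinger equation
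with a residual $O(N^{-2})$, uniformly in $t$. Duhamel's formula gives
$\|\Psi(t)-\psi_t\|\le C(N^{-1}+\Omega tN^{-2})$, up to a phase.

Let $\Omega t=o(N^2)$. Since $\|\cH(\Psi-\psi_t)\|$ is bounded,
Eq.~(\ref{form}) applied to $\Psi-\psi_t$ yields
$\xi^2=2\langle\psi_t|Q^2|\psi_t\rangle+o(1)$. For fixed $n$, the
Krawtchouk function $j^{1/4}\langle j,m|n\rangle$, viewed as a step
function of $Q=m/\sqrt j$, tends in mean square to the $n$th Hermite
function. As $\psi_t$ stays in a compact set, the histogram
$\sqrt j|c_m|^2$ differs from $|\psi_t|^2$ by $o(1)$ in the $L^1$ norm.
Both densities are bounded and have bounded variance, so their entropies
also differ by $o(1)$; the tails are controlled by
$-Cp\le-p\ln p\le p|Q|+e^{-|Q|}$. We arrive at
\begin{equation}
E(t)=\frac12\ln[e\pi j\xi^2(t)]-\mathcal{D}(t)+o(1), \label{stable}
\end{equation}
where $\mathcal{D}\ge0$ is the relative entropy of $|\psi_t|^2$ with
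respect to the centred Gaussian of equal variance.

For $\Omega t=o(N)$, the term in $\kappa$ can be dropped. Then $\psi_t$ is
Gaussian, which proves Eq.~(\ref{Gauss}). This range is sharp unless
$u\to0$. Indeed, choose $t$ with $|\kappa|\Omega t/N\to\pi/2$ and
$\nu\Omega t\in2\pi\mathbb{Z}$. As in Ref.~\cite{Yurke}, the identity
$\sqrt2e^{-i\pi k^2/2}=e^{-i\pi/4}+(-1)^ke^{i\pi/4}$ turns $\psi_t$ into
two real Gaussians added in quadrature. Its density is the equal mixture of
Gaussians with variances $1/2$ and $1/2\omega^2$, for which
$\mathcal{D}>0$.

To proceed, let us turn to the unstable case $u>1$. It includes the
coupling $\Omega/|\chi|=N/2$ used to prepare cat states, for which $u\to2$.
We introduce
\[
\lambda=\sqrt{u-1},\quad \tau=\lambda\Omega t,\quad z=2\lambda/u\le1,\quad
m_*=zJ,\quad h=\sqrt{\lambda/J},
\]
and the coordinates $x$ and $s\ge0$ given by
\begin{equation}
x=hm,\qquad |m|=m_*\sech s,\qquad D\equiv|dm/ds|=m_*\sech s\tanh s.
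\label{coords}
\end{equation}
Classically, $s$ is the time of flight along the separatrix from $m$ to the
turning point $m_*$. For $0<m\ll N$ one has $s=\ell-\ln x+O(m^2/N^2)$,
where $\ell=\ln(2hm_*)=L/2+O(1)$.

We call a quantity {\it negligible} if it is $O(L^{-p})$ for every $p$, and
write $\doteq$ for equality up to such terms. Two nonnegative sequences of
length $N+1$, with entries at most one and total absolute difference
$\delta\le1/2$, have entropies within $\delta\ln[(N+1)/\delta]$ of each
other \cite{Cover}. Hence vectors of negligible norm can be discarded when
computing $E$. Set $\Lambda=L^{1/4}$ and $R=e^{\sqrt L}$, so that
$e^{-c\Lambda}$, $R^{-c}$ and $R^CN^{-c}$ are negligible. By
Eq.~(\ref{moments}), we only need the even eigenvectors of $\cH$ with
eigenvalue $\lambda\epsilon$, $|\epsilon|\le\Lambda$. Their real,
normalized amplitudes $d_m$ obey
\begin{equation}
A(m+1/2)d_{m+1}+A(m-1/2)d_{m-1}=2B(m)d_m, \label{rec}
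\end{equation}
with $B=J-\lambda\epsilon-um^2/2J$. Note that
$V\equiv A^2-B^2=\lambda^2m^2(1-m^2/m_*^2)+O(\Lambda N)$.

We solve Eq.~(\ref{rec}) in three regions: the {\it core} $|x|\le R$, the
{\it caps} $|m|>m_*(1-1/R)$, and the {\it bulk} between them. Matching WKB
waves to parabolic cylinder functions is the method of
Refs.~\cite{CdV,Nissen}. Here we need it with error bounds on the
eigenvectors, also at $u=2$, where the turning point meets the end of the
lattice. Outside the caps $A\ge cNR^{-1/2}$, and $y_m=A(m)^{1/2}d_m$
satisfies
\begin{equation}
y_{m+1}+y_{m-1}=2\frac BAy_m+O(R^CN^{-2})(|y_m|+|y_{m-1}|). \label{sym}
\end{equation}
We compare $y$ with approximate solutions $v$ through the discrete
Wronskian $[y,v]_m=y_{m+1}v_m-y_mv_{m+1}$. In one step it changes by $v_m$
times the residual of $y$, minus $y_m$ times the residual of $v$.

For $|x|\le2R$, we have $2B/A=2-h^2(x^2+2\epsilon)+O(R^Ch^4)$, so
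Eq.~(\ref{sym}) discretizes $Y''+(x^2+2\epsilon)Y=0$. The even and odd
solutions with unit initial data are bounded by $R^C$, together with four
derivatives. This is because they grow at most by $e^{C\Lambda}$ on
$x^2\le4\Lambda$, and $Y^2+Y'^2/(x^2+2\epsilon)$ decreases further out.
Their Wronskians with $y$ therefore vary by $O(R^Ch^3\max|y|)$, while their
mutual Wronskian has modulus $h[1+O(R^Ch)]$. The Wronskian of $y$ with the
even solution is odd under reflection, so it is itself
$O(R^Ch^3\max|y|)$. Consequently
\begin{equation}
d_m=\mathcal{N}h^{1/2}[Y_\epsilon(x)+O(R^Ch)], \label{core}
\end{equation}
where we choose $\mathcal{N}>0$ and
\[
Y_\epsilon=\frac{e^{\pi\epsilon/4}|\Gamma(a)|}{2\sqrt\pi}\,e^{-ix^2/2}\,
{}_1F_1(a;1/2;ix^2),\qquad a=\frac14+\frac{i\epsilon}2 .
\]
Let $\gamma(\epsilon)=\arg\Gamma(a)$, continuous with $\gamma(0)=0$. The
large-argument expansion of ${}_1F_1$ with its error bounds
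(Ref.~\cite{DLMF}, \S13.7) gives, for $x\ge\Lambda$,
\begin{equation}
Y_\epsilon=x^{-1/2}\left[\cos\left(x^2/2+\epsilon\ln x-\pi/8-\gamma\right)
+O(\Lambda^2/x^2)\right]. \label{Weber}
\end{equation}
The same bounds hold for the $x$ derivative and for complex $\epsilon$ with
$|{\rm Im}\,\epsilon|\le1/L$. Cauchy's estimate thus allows us to
differentiate in $\epsilon$ at $x=R$. From
$(Y'\partial_\epsilon Y-Y\partial_\epsilon Y')'=2Y^2$ we obtain
\begin{equation}
\int_{-R}^RY_\epsilon^2\,dx\doteq\sqrt L-\gamma'(\epsilon). \label{corenorm}
\end{equation}

In the bulk, take $m>0$, define $q\in(0,\pi)$ by $\cos q=B/A$, and let
$v_m=(\sin q)^{-1/2}\exp(i\int^mq)$. For $m\le m_*/2$, $\sin q=\sqrt V/A$
is of order $m/N$, with $q'=O(1/N)$ and $q''=O(1/Nm)$. For $m>m_*/2$,
$\sin q\ge cR^{-1/2}$ and the $p$th derivative of $q$ is $O(R^CN^{-p})$.
The first-order terms cancel in the Taylor expansion of
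$v_{m+1}+v_{m-1}-2v_m\cos q$, which leaves a residual
$O(m^{-2}+R^CN^{-2})|v_m|$. Moreover $[v,\bar v]=2i+O(R^{-2})$, so that
$|y_m|+|y_{m-1}|\le C|v_m|\,|[y,v]_{m-1}|$. The relative change of $[y,v]$
per step is then $O(Nm^{-3}+R^CN^{-2})$, and its sum over the bulk is
$O(R^{-2})$. To this accuracy, $d_m$ is a multiple of
$V^{-1/4}\cos(\int^mq+{\rm const})$.

The energy dependence follows from
$\partial_\epsilon q=\lambda V^{-1/2}$, which gives
$q=q_0+\epsilon/D+O(\Lambda^2N/D^3)$ with $q_0=q|_{\epsilon=0}$. The error
integrates to $O(\Lambda^2/R^2)$. Let $S(m)$ be the primitive of $q_0$ that
equals $R^2/2-\pi/8$ at $x=R$. On $R\le x\le2R$ we have
$S=x^2/2-\pi/8+O(R^C/N)$. Comparison with Eqs.~(\ref{core}) and
(\ref{Weber}) on this interval fixes the amplitude and the phase:
\begin{equation}
d_m=\mathcal{N}D^{-1/2}\{\cos[S+\Theta(\epsilon)-\epsilon s]+O(1/R)\},
\label{bulk}
\end{equation}
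where $\Theta(\epsilon)=\epsilon\ell-\gamma(\epsilon)$. Sums over the half
$m>0$ of the bulk are evaluated with
\begin{equation}
\sum_m\frac{g(s)}D\doteq\int_0^{\ell-\sqrt L}g(s)\,ds,\qquad
\sum_m\frac{g(s)}De^{2iS}\doteq0, \label{sums}
\end{equation}
valid if $|g|+|g'|\le L^C$. The first is a Riemann sum. The second follows
by summation by parts, since the maximum and the total variation of
$1/(D\sin q_0)=A/\lambda D^2$ are $O(R^{-2})$.

In the caps a bound suffices. With $p_m=d_m^2$ and
$r_m=A(m+\frac12)d_md_{m+1}$, Eq.~(\ref{rec}) implies exactly
\begin{eqnarray*}
r_m+r_{m-1}=2Bp_m,\\
A^2(m+1/2)p_{m+1}-A^2(m-1/2)p_{m-1}=2B(r_m-r_{m-1}).
\end{eqnarray*}
Multiply the second identity by a function $\eta(m)$ and sum by parts. No
boundary term appears, as $A(\pm J)=0$. Replace
$(B\eta)(m+1)-(B\eta)(m)$ by the mean of $(B\eta)'$ at the two sites, and
eliminate $r_m$ with the first identity. Taylor's formula and
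$\sum|r_m|\le J$ give
\begin{equation}
\left|\sum_mp_m(2V\eta'+V'\eta)\right|\le
C\sup\left(N^2|\eta'''|+N|\eta''|+|\eta'|\right). \label{virial}
\end{equation}
Choose $\eta=\zeta(m/m_*)\Phi(V/J^2)$. Here $\zeta$ rises smoothly from $0$
below $3/4$ to $1$ above $4/5$, and
$\Phi(U)=[\max(U,0)^4+R^{-4}]^{-1/16}$. The right side of
Eq.~(\ref{virial}) is $O(R^C/N)$, and the term containing $\zeta'$ is
$O(N)$. The remaining term is $\sum p_m\zeta V'(2U\Phi'+\Phi)$, in which
$V'\le-cN$ and $2U\Phi'+\Phi\ge\Phi/2$. Thus $\sum p_m\zeta\Phi\le C$.
Since $\Phi\ge cR^{1/4}$ in the cap, the caps carry the negligible
probability $O(R^{-1/4})$. Equations (\ref{core})--(\ref{sums}) now give
\begin{equation}
\mathcal{N}^{-2}\doteq T(\epsilon)\equiv\Theta'(\epsilon)
=\ell-\gamma'(\epsilon)=L/2+O(\ln L). \label{norm}
\end{equation}

Next, we find the spectrum and the weights of the initial state. For two
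eigenvectors $d$ and $\tilde d$, summing Eq.~(\ref{rec}) shows that
$A(m+\frac12)[d,\tilde d]_m$ has modulus
$2\lambda|(\epsilon-\tilde\epsilon)\sum_{m'>m}d_{m'}\tilde d_{m'}|$. On the
last bond of the bulk this is negligible. There $s=O(R^{-1/2})$ and
$A/D=O(R^{1/2})$, so by Eq.~(\ref{bulk}) the same quantity equals
$\lambda\mathcal{N}\tilde{\mathcal{N}}
\{\sin[\Theta(\tilde\epsilon)-\Theta(\epsilon)]+O(\Lambda R^{-1/2})\}$.
Hence there is a phase $\theta$, depending on $N$ and $u$ only, such that
the eigenvalues obey
\begin{equation}
\Theta(\epsilon_n)\doteq\theta+n\pi,\qquad n\in\mathbb{Z}. \label{BS}
\end{equation}
This is the known singular Bohr-Sommerfeld rule
\cite{CdV,Ribeiro,Nissen,LeFloch} in the even sector. No integer $n$ occurs
twice. Otherwise two orthogonal eigenvectors would nearly coincide in the
bulk, which carries probability $1-O(L^{-1/2})$.

By Stirling's formula,
$c_m(0)=h^{1/2}(\pi\lambda)^{-1/4}e^{-x^2/2\lambda}$ up to a negligible
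vector. Put $\beta=\arctan\lambda$, so that $\sin2\beta=z$. The Laplace
transform of ${}_1F_1$ (Ref.~\cite{DLMF}, \S13.10) gives
\[
\int_{-\infty}^\infty e^{-x^2/2\lambda-ix^2/2}\,{}_1F_1(a;1/2;ix^2)\,dx
=(2\pi\sin\beta)^{1/2}e^{-\beta\epsilon}.
\]
The overlap with the $n$th eigenvector is therefore $\doteq W_n^{1/2}$,
where
\begin{equation}
W_n=\frac{\pi w(\epsilon_n)}{T(\epsilon_n)},\qquad
w(\epsilon)=\frac{\sqrt{2z}}{4\pi^{3/2}}|\Gamma(a)|^2
e^{(\pi/2-2\beta)\epsilon}. \label{weights}
\end{equation}
The function $\sqrt w$ and its derivatives decay exponentially. Thus
\begin{equation}
f_k(\sigma)=\frac1{\sqrt{2\pi}}\int\sqrt{w(\epsilon)}\,
e^{-i(2k+1)\gamma(\epsilon)-i\epsilon\sigma}d\epsilon \label{fk}
\end{equation}
is a Schwartz function for each integer $k$. For $k=0$ we use the Mellin
integral $\int\Gamma(\bar a)Z^{i\epsilon/2}d\epsilon=4\pi Z^{1/4}e^{-Z}$
with $\ln Z=-2\sigma-i(\pi/2-2\beta)$, and find
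\begin{equation}
|f_0(\sigma)|^2=(8z/\pi)^{1/2}\exp\left(-\sigma-2ze^{-2\sigma}\right).
\label{f0}
\end{equation}
Plancherel's theorem then gives $\int|f_k|^2=\int w=\int|f_0|^2=1$.

For a sum over all exact roots of $\Theta=\theta+n\pi$, Poisson's formula
reads
\begin{equation}
\sum_n\frac{\pi g(\epsilon_n)}{T(\epsilon_n)}=\sum_{k\in\mathbb{Z}}
\int g(\epsilon)e^{2ik[\Theta(\epsilon)-\theta]}d\epsilon. \label{Poisson}
\end{equation}
We apply it after cutting $g$ off smoothly between $|\epsilon|=\Lambda/2$
and $3\Lambda/4$, at negligible cost. For $g=w$, the phase of the $k$th
term has derivative at least $c|k|L$ in modulus and higher derivatives
$O(|k|)$. Repeated integration by parts makes the sum over $k\ne0$
negligible. The roots therefore have total weight $\doteq1$, and so do the
true eigenvalues. It follows that any roots not matched by an eigenvalue
have negligible total weight, and that none lies in a fixed bounded
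interval.

We can now evaluate the entropy. Up to a vector that is negligible
uniformly in $t$, the state is a sum of $O(L^{5/4})$ terms of the form
(\ref{core}) and (\ref{bulk}), and vanishes in the caps. In the core,
$Y_\epsilon^2\le L^C/(1+|x|)$. For $|x|\ge\Lambda$ this is
Eq.~(\ref{Weber}); for $|x|\le\Lambda$ it follows from
Eq.~(\ref{corenorm}), the differential equation and Sobolev's inequality.
Hence $|c_m|^2\le L^C/\tilde D$, where $\tilde D=\sqrt N+|m|$ in the core
and $\tilde D=D$ in the bulk. This bound and Jensen's inequality give
\[
-C\ln L\le E-\langle\ln\tilde D\rangle\le
\ln\sum_m\tilde D^{-1}+o(1)\le\ln L+C.
\]
In the bulk $D=|m|\tanh s$. The probability density of $s$ is at most
$L^C$, so splitting at $s=L^{-C-1}$ shows that
$\langle\ln\tanh s\rangle=O(\ln L)$. We obtain, {\it uniformly in time},
\begin{equation}
E(t)=\left\langle\ln\left(\sqrt N+|J_z|\right)\right\rangle+O(\ln\ln N).
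\label{main}
\end{equation}
This also holds for $u<1$, where both sides are $L/2+O(1)$. At leading
order, Eq.~(\ref{Gauss}) is thus repaired by taking the logarithm before
the average.

The spectrum of Eq.~(\ref{rec}) is simple, so the infinite-time average of
the expectation value in Eq.~(\ref{main}) is a weighted mean over
eigenvectors. In each of them, the core has probability $O(L^{-1/2})$, and
the logarithm there is $L/2+O(\sqrt L)$. In the bulk the logarithm is
$L/2+\ell-s+O(1)$, and $s$ has density $1/T$ in the sense of
Eq.~(\ref{sums}). The expectation value is $L/2+\ell^2/2T+O(1)$, and
therefore
\begin{equation}
\overline{E}=\frac34\ln N+O(\ln\ln N) \label{mean}
\end{equation}
for every $u>1$. In the same way, $\int_0^\infty\sech^2s\,ds=1$ gives
$\overline{\xi^2}=[2z^2+o(1)]N/L$. The latter agrees with the $1/\ln N$ law
found for smooth observables in the truncated Wigner approximation
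\cite{Mathew}.

When a cat state appears, the additive constant in $E$ can be found as
well. By Eqs.~(\ref{bulk}), (\ref{BS}) and (\ref{weights}), the amplitudes
in the bulk are, up to a common phase and a negligible vector,
\begin{eqnarray}
c_m=(2D)^{-1/2}\left[e^{i(S+\theta)}F(\tau+s)
+e^{-i(S+\theta)}F(\tau-s)\right], \label{waves}\\
F(\tau)=\frac1{\sqrt{2\pi}}\sum_n\frac{\pi\sqrt{w(\epsilon_n)}}
{T(\epsilon_n)}e^{i\Theta(\epsilon_n)-i\epsilon_n\tau}. \nonumber
\end{eqnarray}
Fix $k\ge0$ and apply Eq.~(\ref{Poisson}) to $F((2k+1)\ell+\sigma)$ with
$|\sigma|\le3\ell/2$. Each term $k'\ne k$ has a phase derivative of modulus
at least $c|k'-k|L$, so that
$F((2k+1)\ell+\sigma)\doteq e^{-2ik\theta}f_k(\sigma)$.

Now let $\tau=(2k+1)\ell+\sigma$ with $\sigma$ fixed, and put
$\rho_\pm=|f_k(\sigma\pm s)|^2$. By Eq.~(\ref{sums}) the bulk has
probability $\doteq\int_0^\infty(\rho_++\rho_-)ds=1$, so the core can be
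discarded. Writing $\rho=2D|c_m|^2$, we have
\[
E\doteq\ln(2m_*)+\sum_{m>0}\frac\rho D\ln\frac{\sech s\tanh s}{\rho}.
\]
Since $\rho\le C(1+s)^{-4}$, the ranges $s<\delta$ and $s>1/\delta$
contribute an amount that vanishes with $\delta$, uniformly in $N$. In
between, $q_0$ is a nonconstant analytic function of $m/J$. For each
integer $p\ne0$, summation by parts shows that $e^{2ipS}$ averages to zero
away from the finitely many points where $pq_0\in\pi\mathbb{Z}$. By Weyl's
criterion, we may average over the relative phase in Eq.~(\ref{waves}). Let
$\rho_>$ and $\rho_<$ be the larger and the smaller of $\rho_\pm$. The
Fourier series $\ln|1+re^{i\phi}|^2=2r\cos\phi-r^2\cos2\phi+\cdots$, with
$r^2=\rho_</\rho_>$, shows that $\rho\ln\rho$ averages to
$(\rho_++\rho_-)\ln\rho_>+2\rho_<$. We obtain
\begin{eqnarray}
\fl E=\ln(zN)+\int_0^\infty\left[(\rho_++\rho_-)
\ln\frac{\sech s\tanh s}{\rho_>}-2\rho_<\right]ds+o(1), \label{cat}\\
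\fl \xi^2/N=z^2\int_0^\infty(\rho_++\rho_-)\sech^2s\,ds+o(1). \label{catxi}
\end{eqnarray}
This pair replaces Eq.~(\ref{Gauss}) in the regime where Ref.~\cite{Jin}
observed its failure. For the first cat state, Eq.~(\ref{f0}) shows that
the coupling enters the two integrals only through a shift of $\sigma$.
The envelope (\ref{f0}) is the one expected from classical transport of the
initial fluctuations \cite{Micheli,DeBievre}. The entropy is nevertheless
strictly below its classical value, because the outgoing and returning
waves interfere and $-\rho\ln\rho$ is strictly concave.

To follow $E$ at arbitrary times, consider the observable
$G_\mu=\max(\mu\ell-s,0)$ on the bulk, for $0<\mu\le1-\sqrt L/\ell$. Put
$\Delta=\epsilon_{n+k}-\epsilon_n$. By Eqs.~(\ref{bulk}), (\ref{sums}) and
(\ref{BS}), its matrix element between the eigenvectors $n$ and $n+k$ is
\[
\fl (G_\mu)_{n,n+k}\doteq
\frac{(-1)^k}{[T(\epsilon_n)T(\epsilon_{n+k})]^{1/2}}
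\int_0^{\mu\ell}(\mu\ell-s)\cos(s\Delta)\,ds .
\]
The integral equals $[1-\cos(\mu\ell\Delta)]/\Delta^2$, and
$\ell\Delta=k\pi[1+o(1)]$. The matrix element is thus bounded by
$C\ell/(1+k^2)$. For fixed $k$ we also have
$\sum_n|(W_nW_{n+k})^{1/2}-W_n|\to0$. Therefore, uniformly in $\mu$ and
$\tau$,
\begin{equation}
\frac{\langle G_\mu\rangle}\ell=\frac{\mu^2}2+\frac2{\pi^2}\sum_{k\ge1}
(-1)^k\frac{1-\cos\pi k\mu}{k^2}K_k(\tau)+o(1), \label{ramp}
\end{equation}
where $K_k=\sum_nW_n\cos[(\epsilon_{n+k}-\epsilon_n)\tau]$ is formed with
the true eigenvalues. For the largest $\mu$, one has
$\ln(\sqrt N+|m|)=L/2+G_\mu+O(\sqrt L)$ outside the caps. Equation
(\ref{main}) then gives, at all times,
\begin{equation}
\frac{E(t)}{\ln N}=\frac34-\frac2{\pi^2}\sum_{k=1,3,5,\ldots}
\frac{K_k(\tau)}{k^2}+o(1). \label{series}
\end{equation}

For bounded $\epsilon_n$ and fixed $k$, Eq.~(\ref{BS}) yields
$\Delta=k\pi[\ell^{-1}+\gamma'(\epsilon_n)\ell^{-2}]+O(L^{-3})$. If
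$\tau=o(L^3)$, the remainder can be dropped and $K_k$ becomes a Riemann
sum. Summing the Fourier series, we find
\begin{equation}
\frac{E(t)}{\ln N}=\frac12+\frac12\int w(\epsilon)\,{\rm tri}
\left[\frac\tau\ell+\gamma'(\epsilon)\frac\tau{\ell^2}\right]d\epsilon+o(1),
\label{triangle}
\end{equation}
where ${\rm tri}(y)$ is the distance from $y$ to the nearest even integer.
For $\tau\ll L^2$, the entropy is a triangular wave of period $2\ell$
between $\frac12\ln N$ and $\ln N$. The wave is damped at $\tau\sim L^2$.
As $\gamma'$ is analytic and nonconstant, the Riemann-Lebesgue lemma gives
$E/\ln N\to3/4$ for $L^2\ll\tau\ll L^3$.

Revivals occur later, but they are rare. To see this, note that the inverse
function of $\Theta$ has second derivative $\gamma''/T^3$. When $n$
increases by one, the gap $\Delta$ thus changes by
$k\pi^2\gamma''(\epsilon_n)/\ell^3+o(L^{-3})$. Given $\delta>0$, choose
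finitely many compact intervals that avoid the zeros of $\gamma''$ and
carry all but $\delta$ of $\int w$. On each of them the gaps are distinct,
so its contribution to $K_k$ has mean square $\frac12\sum W_n^2=O(1/L)$.
Since $\delta$ is arbitrary, $\overline{K_k^2}\to0$. Hence
$\sum_k|K_k|/k^2=o(1)$ at {\it most times}, meaning outside a set whose
long-time fraction vanishes as $N\to\infty$. At these times
Eq.~(\ref{ramp}) gives $\langle G_\mu\rangle/\ell\to\mu^2/2$ for all
$\mu<1$, so $\ln|m|/\ln N$ becomes uniformly distributed on $[\frac12,1]$.
In particular $\xi^2=N^{1-o(1)}$, and at most times
\begin{equation}
E(t)=[3/4+o(1)]\ln N,\qquad E_{\rm G}(t)=[1+o(1)]\ln N. \label{typical}
\end{equation}

Finally, no other function of $\xi^2$ and $g^{(1)}$ can remove this
discrepancy. Since $\overline{\xi^2}=O(N/L)$, there is a time at which
Eq.~(\ref{typical}) holds and $\xi^2=o(N)$. By Eq.~(\ref{catxi}) and
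continuity, the same value of $\xi^2$ is taken at some $\tau'<\ell$. By
Eq.~(\ref{exact}), the visibilities at the two times also coincide. The
inequality $J_y^2+J_z^2\le j+2j(j-J_x)$ and Eq.~(\ref{exact}) give
$\langle J_y^2\rangle\le\lambda^2\langle J_z^2\rangle+j$. With
$\dot J_z=-\Omega J_y$ and the Schwarz inequality, this implies
$d\langle J_z^2\rangle/d\tau\le2(\langle J_z^2\rangle+j/\lambda^2)$, so
$\xi^2\le Ce^{2\tau}$. Thus $\tau'=[1-o(1)]\ell$, and Eq.~(\ref{triangle})
gives $E=[1-o(1)]\ln N$ there. Two states of the same evolution therefore
have identical squeezing and visibility, while their entropies differ by
$[1/4+o(1)]\ln N$. Equation (\ref{main}), by contrast, remains valid, and
it only requires counting atoms with a resolution of order $\sqrt N$.

In summary, we have determined the large-$N$ mode entanglement of a
symmetric two-component condensate prepared in $|j,j\rangle_x$. In the
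stable regime, Eq.~(\ref{stable}) proves the Gaussian relation for
$\Omega t=o(N)$ and gives its correction for $\Omega t=o(N^2)$. In the
unstable regime, Eq.~(\ref{cat}) gives the entropy of the successive cat
states, and Eqs.~(\ref{series}) and (\ref{triangle}) describe its
oscillation and relaxation. The long-time value jumps from $\frac12\ln N$
to $\frac34\ln N$ across the instability, and Eq.~(\ref{main}) holds on
both sides at all times. The threshold $u=1$ itself is not covered. The
leading-order laws have relative corrections that decay only
logarithmically in $N$, so they are not quantitative predictions for small
condensates.

\end{document}
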